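\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}

\title{The linkedness of cubical polytopes: beyond the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope is cubical when each of its facets is a combinatorial cube. It is $k$-linked when any $k$ disjoint pairs of vertices can be joined by $k$ disjoint paths in its graph. Bui, Pineda-Villavicencio and Ugon proved that cubical $d$-polytopes with $d\ne3$ are $\floor{(d+1)/2}$-linked.

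We show that, once $d$ exceeds an absolute constant, every $2k$-connected cubical $d$-polytope is $k$-linked, for all $k$. As $k$-linked graphs are $(2k-1)$-connected, the connectivity required is within one of the least possible. The result extends to all polytopes without triangular $2$-faces.

We also show that a cubical $d$-polytope of minimum degree $\delta$ is $\floor{(\delta+1)/2}$-linked and strongly $\floor{\delta/2}$-linked if $\delta<2^{\floor{d/2}-1}$, or if $d$ is large and $\delta\le 2^{d-4}/\sqrt d$. The two linkedness values are best possible, and both conclusions can fail when $\delta>2^{d-1}$.
\end{abstract}
\maketitle

\section{Introduction}

The vertices and edges of a polytope $P$ form its \emph{graph} $G(P)$, and we attribute the properties of this graph to $P$ itself. A $d$-polytope is \emph{cubical} if each of its facets has the face lattice of a $(d-1)$-cube.

Let $X$ be a set of vertices, called \emph{terminals}, in a graph $G$, and let $Y$ be a family of disjoint pairs of terminals. A \emph{$Y$-linkage} consists of vertex-disjoint paths, one joining each pair in $Y$. A graph on at least $2k$ vertices is \emph{$k$-linked} if every family of $k$ disjoint pairs has a linkage.

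A $k$-linked graph is $(2k-1)$-connected, so a graph of connectivity $\kappa$ is at most $\floor{(\kappa+1)/2}$-linked. In the other direction, Thomas and Wollan \cite{TW}, improving on Bollob\'as and Thomason \cite{BT}, showed that $10k$-connected graphs are $k$-linked. For general graphs the factor $10$ cannot be lowered below $3$: removing $k$ disjoint edges from $K_{3k-1}$ leaves a $(3k-3)$-connected graph that is not $k$-linked.

Every $d$-polytope is $d$-connected \cite{Bal} and $\floor{(d+2)/3}$-linked \cite{LM,WW}, but need not be $\floor{d/2}$-linked \cite{Gal}. For cubical polytopes, Bui, Pineda-Villavicencio and Ugon obtained the best bound that depends on the dimension alone.

\begin{theorem}[\cite{BPU}]\label{thm:old}
Cubical $d$-polytopes with $d\ne 3$ are $\floor{(d+1)/2}$-linked.
\end{theorem}

In each dimension $d\ge4$, however, there are cubical polytopes of arbitrarily large connectivity \cite{JZ}. The same authors proved that a cubical $d$-polytope of minimum degree $\delta$ is $\min\{\delta,2d-2\}$-connected for $d\ge3$ \cite{BPUconn}. They asked whether it must be $\floor{(\delta+1)/2}$-linked when $\delta\ne3$ \cite[Question~1]{BPUq}.

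Our main result says that in high dimensions the connectivity determines the linkedness, up to rounding. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between its \emph{sides} $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. We call it \emph{trivial} if one of the sides spans no edge.

\begin{theorem}[Linkedness and connectivity]\label{thm:main}
There is an absolute constant $d_0$ with the following property. Let $P$ be a cubical $d$-polytope with $d\ge d_0$ or, more generally, a polytope in which every edge lies in at least $d_0-1$ nontriangular $2$-faces. Let $\kappa$ be the connectivity of $P$.
\begin{enumerate}[(i)]
\item The polytope $P$ is $\floor{\kappa/2}$-linked.
\item If all separations of order $\kappa$ are trivial, then $P$ is $\floor{(\kappa+1)/2}$-linked.
\end{enumerate}
\end{theorem}

Part (i) gives the exact linkedness whenever $\kappa$ is even. Each edge of a $d$-polytope lies in at least $d-1$ two-dimensional faces, so the theorem covers all polytopes of dimension at least $d_0$ without triangular $2$-faces. For the general class in the theorem, the extra hypothesis in (ii) cannot be dropped (Remark~\ref{rmk:sharp}).

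We also answer the question from \cite{BPUq} in an exponentially large range.

\begin{theorem}[Linkedness and minimum degree]\label{thm:degree}
Let $\delta\ge d$ be an integer, and let $P$ be a cubical $d$-polytope of minimum degree at least $\delta$. Then $P$ is $\floor{(\delta+1)/2}$-linked in each of the following cases:
\begin{enumerate}[(a)]
\item $\delta<2^{\floor{d/2}-1}$;
\item $d\ge d_0$ and $\delta\le 2^{d-4}/\sqrt d$.
\end{enumerate}
\end{theorem}

For $d\ge10$, Theorem~\ref{thm:old} is the instance $\delta=d$ of (a). The range in (b) is within a factor $8\sqrt d$ of the largest possible. Indeed, as observed in \cite{BPUconn}, connected sums of neighbourly cubical $d$-polytopes have arbitrarily large minimum degree and a separator with $2^{d-1}$ vertices. Hence the conclusion fails for every $\delta>2^{d-1}$ when $d\ge4$.

Taking $\delta=\kappa$ in (b) shows that, for $d\ge d_0$, a cubical $d$-polytope has linkedness exactly $\floor{(\kappa+1)/2}$ if $\kappa$ is even or $\kappa\le2^{d-4}/\sqrt d$. One would like this formula for all $\kappa$ and all $d\ge4$, and we fall short of that. For larger odd $\kappa$ we leave two possible values. Our constant $d_0$ is very large; below it we prove only (a), which is vacuous for $d\le9$.

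Our method is to find a dense minor and to link the terminals through it. This strategy is due to Robertson and Seymour \cite{RS} and to Bollob\'as and Thomason \cite{BT}. K\"uhn and Osthus \cite{KO} found suitable minors in $K_{s,s}$-free graphs; see also \cite{KrSu,KN} for minors in expanding graphs. The main new ingredient is Lemma~\ref{lem:dense}. It asks only that subsets of a neighbourhood expand by a constant factor, and so it permits large complete bipartite subgraphs and very uneven degrees.

Following \cite{BPUcube}, a graph $G$ on at least $2k+1$ vertices is \emph{strongly $k$-linked} if $G-v$ is $k$-linked for each vertex $v$. Such a graph is $2k$-connected. Cubical $d$-polytopes with $d\ne3$ were shown in \cite{BPU} to be strongly $\floor{d/2}$-linked, and this improves in the same way.

\begin{theorem}[Strong linkedness]\label{thm:strong}
A polytope as in Theorem~\ref{thm:main} is strongly $\floor{(\kappa-1)/2}$-linked, and strongly $\floor{\kappa/2}$-linked if all its separations of order $\kappa$ are trivial. A polytope as in Theorem~\ref{thm:degree}, satisfying (a) or (b), is strongly $\floor{\delta/2}$-linked.
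\end{theorem}

For a vertex set $U$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$, and let $N[U]:=U\cup N(U)$. Undefined terms are as in \cite{Die} and \cite{Zie}.

\section{Connectivity of cubical polytopes}

This section collects the two facts about polytopes that we need. Both rest on the observation that two vertices of a face determine the smallest face containing them.

\begin{lemma}\label{lem:expansion}
Suppose that every edge of a polytope lies in at least $t$ nontriangular $2$-faces. Then $|N[U]|\ge t|U|/2$ for every vertex $z$ and every $U\subseteq N(z)$.
\end{lemma}

\begin{proof}
There are at least $t|U|$ pairs $(u,F)$ in which $u\in U$ and $F$ is a nontriangular $2$-face containing the edge $zu$. Send such a pair to the neighbour $x\ne z$ of $u$ in $F$, so that $x\in N[U]$. Since $z$ and $x$ are nonadjacent in $F$, the smallest face containing them is $F$. Thus $x$ determines $F$, and leaves at most two choices for $u$.
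\end{proof}

The second fact concerns small separators. It relies on an isoperimetric inequality.

\begin{lemma}[{\cite[Sec.~2]{CEK}}]\label{lem:iso}
If $U$ is a set of $\alpha2^n$ vertices of the $n$-cube, then $|N(U)|\ge\sqrt2\,\alpha(1-\alpha)2^n/\sqrt n$. In particular, $|U|\le\sqrt{2n}\,|N(U)|$ when $\alpha\le1/2$.
\end{lemma}

\begin{proposition}\label{prop:separators}
Let $P$ be a cubical $d$-polytope of minimum degree at least $\delta$, where $d\le\delta\le2^{d-4}/\sqrt d$. Then $P$ is $\delta$-connected, and all its separations of order $\delta$ are trivial.
\end{proposition}

\begin{proof}
The bounds on $\delta$ force $d\ge9$. Let $(A,B)$ be a separation with nonempty sides, put $S:=A\cap B$, and suppose that $|S|\le\delta$.

Consider a facet $F$. By Lemma~\ref{lem:iso}, the side with fewer vertices in $F$ has at most $\sqrt{2d}\,\delta$ of them. The other side therefore misses at most $(\sqrt{2d}+1)\delta<2^{d-3}$ vertices of $F$, and so it contains more than half of the vertices of each ridge of $P$ in $F$. Any two facets are joined by a facet-ridge path. Hence a single side, say $B\setminus A$, contains more than half of the vertices of every ridge of $P$.

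Fix $v\in A\setminus B$. For each neighbour $u$ of $v$, choose a facet containing the edge $uv$, and let $R_u$ be the $(d-2)$-face of this facet that contains $u$ but not $v$. For $x\in V(R_u)$, the smallest face containing $v$ and $x$ is a cube that contains $u$ and has dimension
\[
j(x)=1+\dist_{R_u}(u,x).
\]
This cube does not depend on $u$, and $v$ has $j(x)$ neighbours in it. So $x$ lies in $R_u$ for at most $j(x)$ neighbours $u$ of $v$. It follows that
\begin{equation}\label{eq:weights}
\sum_{u\in N(v)}\sigma(u)\le|S|,\qquad\text{where}\quad\sigma(u):=\sum_{x\in S\cap V(R_u)}\frac1{j(x)}.
\end{equation}

If $u\in S$, then $\sigma(u)\ge1$. Otherwise $u\in A\setminus B$. At least half of the vertices of $R_u$ are within distance $(d-2)/2$ of $u$, so one of these, say $y$, lies in $B\setminus A$. The cube $R_u$ contains $d-2$ internally disjoint $u-y$ paths that stay within distance $d/2$ of $u$. To obtain them, flip the coordinates in which $u$ and $y$ differ in each of their cyclic orders; and, for every other coordinate, flip it, follow a shortest path, and flip it back. Each path has an inner vertex in $S$, whence
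\[
\sigma(u)\ge\frac{d-2}{d/2+1}>1.
\]
Now \eqref{eq:weights} gives $|S|\ge\deg v\ge\delta$, and the first inequality is strict if $v$ has a neighbour in $A\setminus B$. Thus $|S|=\delta$ and, as $v$ was arbitrary, $A\setminus B$ spans no edge.
\end{proof}

\section{Linkedness of cubical polytopes}

Here we prove Theorems~\ref{thm:main} and~\ref{thm:degree}. The key is the following lemma, whose proof is postponed to Subsection~\ref{subsec:dense}.

\begin{lemma}\label{lem:dense}
For every positive integer $\lambda$ there is an integer $M$ with the following property. Let $G$ be a graph of minimum degree $\delta\ge1$ in which $|N[U]|\ge M|U|$ for every vertex $z$ and every $U\subseteq N(z)$. Then $G$ has a minor of average degree at least $\lambda\delta$.
\end{lemma}

To treat linkedness and strong linkedness together, we allow unpaired terminals.

\begin{definition}
A vertex set $X$ is \emph{fully linked} in a graph if every family of disjoint pairs from $X$ has a linkage with no inner vertex in $X$. A graph $K$ is \emph{$p$-robust} if it is $(p+1)$-connected, has at least $2p$ vertices, and, whenever $|Z|\le p$, every set of at most $p$ vertices of $K-Z$ is fully linked in $K-Z$.
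\end{definition}

For $p\ge2$ the complete graph $K_{2p}$ is $p$-robust. Every $11p$-connected graph $K$ is also $p$-robust: $K-Z$ is $10p$-connected, hence $p$-linked \cite{TW}, and each unpaired terminal can be given a new partner.

A \emph{model} of $K$ in $G$ is a family of disjoint nonempty connected vertex sets, the \emph{branch sets}, indexed by $V(K)$, in which the sets of adjacent vertices are joined by an edge. Fix a model of a $p$-robust graph $K$ and a set $X$ of at most $p$ terminals. A separation $(A,B)$ of $G$ is \emph{relevant} if $X\subseteq A$ and some branch set lies in $B\setminus A$. For instance, $(X,V(G))$ is relevant.

\begin{remark}\label{rmk:branch}
If $(A,B)$ is relevant and has order at most $p$, then every branch set that misses $A\cap B$ lies in $B\setminus A$. This is because $K$ is $(p+1)$-connected, so the union of these branch sets is connected.
\end{remark}

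The next lemma adapts the contraction argument of \cite{RS,BT}.

\begin{lemma}\label{lem:root}
Let $G$ be a connected graph with a model of a $p$-robust graph $K$, and let $1\le|X|\le p$. If $(A,B)$ is a relevant separation of minimum order, then $A\cap B$ is fully linked in $G[B]$, by paths of length at least two.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. Let $S:=A\cap B$, so that $1\le|S|\le|X|$.

\textbf{Suppose first that $B\ne V(G)$.} Form a connected graph $G'$ from $G[B]$ by making $S$ a clique. By Remark~\ref{rmk:branch}, every branch set that meets $A$ also meets $S$. Hence the intersections of the branch sets with $B$ form a model of $K$ in $G'$. If $(A',B')$ is relevant in $G'$ for the terminal set $S$, then $(A\cup A',B')$ is relevant in $G$ and has the same order. So $(S,B)$ is a relevant separation of $G'$ of minimum order, and the induction hypothesis applies. The paths it gives have length at least two and no inner vertex in $S$, so they use none of the added edges.

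\textbf{Suppose now that $B=V(G)$.} Then $A=X$, by minimality. Enlarge the branch sets until they cover $V(G)$. This keeps $(X,V(G))$ relevant and creates no new relevant separation.

Assume that some relevant separation $(A',B')$ of order $|X|$ has $B'\ne V(G)$. By the first part, $A'\cap B'$ is fully linked in $G[B']$ by paths of length at least two. By Menger's theorem and minimality, $G[A']$ contains $|X|$ disjoint paths from $X$ to $A'\cap B'$. Concatenating the two families of paths proves the assertion. So we may assume that no such separation exists.

Assume next that a branch set spans an edge $e$ with an end outside $X$. Contract $e$, and regard the new vertex as a terminal if $e$ meets $X$. A relevant separation of $G/e$ of order less than $|X|$ would yield a relevant separation $(A',B')$ of $G$ of order exactly $|X|$, with both ends of $e$ in $A'\cap B'$. Then $X\not\subseteq B'$, which we have excluded. So the induction hypothesis applies to $G/e$, and its linkages lift to $G$.

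In the remaining case, each branch set is a subset of $X$ or a single vertex. Thus $G-X$ has a spanning subgraph isomorphic to $K-Z$ with $|Z|\le p$; in particular, $G-X$ has at least $p$ vertices. If a set $X_0\subseteq X$ had fewer than $|X_0|$ neighbours outside $X$, then $(X\cup N(X_0),V(G)\setminus X_0)$ would be a relevant separation of order less than $|X|$. By Hall's theorem, $X$ can therefore be matched into $G-X$. The partners of the terminals are fully linked in $G-X$, and adding the matching edges completes the proof.
\end{proof}

\begin{proposition}\label{prop:link}
Let $r\ge1$, and let $G$ be an $r$-connected graph with an $(r+1)$-robust minor. Then every set of $r$ vertices is fully linked in $G$. If all separations of order $r$ are trivial, then every set of $r+1$ vertices is fully linked in $G$.
\end{proposition}

\begin{proof}
Let $X$ consist of $r$ or $r+1$ vertices, let $(A,B)$ be a relevant separation of minimum order, and let $S:=A\cap B$. If $|S|=|X|$, apply Lemma~\ref{lem:root} to $(X,V(G))$. Otherwise both sides are nonempty, so $|S|=r$ and $|X|=r+1$. This proves the first assertion, and for the second we may assume that $(A,B)$ is trivial.

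By Remark~\ref{rmk:branch}, the side $B\setminus A$ contains two adjacent branch sets. So it is $I:=A\setminus B$ that spans no edge. As all degrees are at least $r$, each vertex of $I$ is adjacent to every vertex of $S$.

Pick $v\in X\cap I$. Since $|S\setminus X|=|X\cap I|-1$, we can match the other terminals $x\in I$ bijectively to vertices $x'\in S\setminus X$. Put $x':=x$ for $x\in X\cap S$. By Lemma~\ref{lem:root}, the set $S$ is fully linked in $G[B]$. Given disjoint pairs from $X$, link in $G[B]$ the pairs $\{s',t'\}$ arising from the pairs $\{s,t\}$ that do not contain $v$, with no inner vertex in $S$. If $v$ is paired with $t$, take the edge $vt'$. Extending these paths by the matching edges gives the required linkage.
\end{proof}

Let $M$ be given by Lemma~\ref{lem:dense} for $\lambda=88$, and set $d_0:=2M+1$.

\begin{corollary}\label{cor:full}
In a polytope as in Theorem~\ref{thm:main}, every set of $\kappa$ vertices is fully linked, and so is every set of $\kappa+1$ vertices if all separations of order $\kappa$ are trivial. In a polytope as in Theorem~\ref{thm:degree}, satisfying (a) or (b), every set of $\delta+1$ vertices is fully linked.
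\end{corollary}

\begin{proof}
Suppose that every edge of $P$ lies in at least $d_0-1$ nontriangular $2$-faces, and that $P$ is $r$-connected. By Lemmas~\ref{lem:expansion} and~\ref{lem:dense}, $G(P)$ has a minor of average degree at least $88r\ge44(r+1)$. A graph of average degree at least $4c$ has a $c$-connected subgraph, by Mader's theorem \cite[Thm.~1.4.3]{Die}. So $G(P)$ has an $11(r+1)$-connected minor, and this minor is $(r+1)$-robust.

Proposition~\ref{prop:link} with $r=\kappa$ now gives the first assertion. With $r=\delta$, and together with Proposition~\ref{prop:separators}, it settles case (b).

In case (a), the inequalities $d\le\delta<2^{\floor{d/2}-1}$ force $d\ge10$. Hence $\delta\le2^{d-4}/\sqrt d$, and Proposition~\ref{prop:separators} applies again. Kotlov \cite{Kot} proved that the $(2m-1)$-cube has a complete minor on $2^m$ vertices. Taking $m=\floor{d/2}$, we find a $K_{2(\delta+1)}$ minor in a facet of $P$. This minor is $(\delta+1)$-robust, so Proposition~\ref{prop:link} finishes the proof.
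\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:degree}]
If all sets of $p$ vertices are fully linked in a graph with at least $p$ vertices, then the graph is $\floor{p/2}$-linked. Both theorems thus follow from Corollary~\ref{cor:full}.
\end{proof}

\begin{remark}\label{rmk:sharp}
The rounding in Theorem~\ref{thm:main}(i) is necessary in the generality stated there. Let $Q$ be the product of $d_0$ pentagons, which has an odd number $n$ of vertices. The join of a triangle $a_1a_2a_3$ and a quadrilateral $x_1x_2x_3x_4$ is a $5$-polytope with four simplex facets $a_1a_2a_3x_ix_{i+1}$, with indices modulo $4$. Along each of these, form a connected sum with a cyclic $5$-polytope on more than $5n$ vertices. The resulting polytope $P_0$ has connectivity $5$ and minimum degree at least $5n$.

Each edge of $P:=P_0\times Q$ lies in at least $2d_0-2$ quadrilaterals. By \v Spacapan's formula \cite{Spa},
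\[
\kappa(P)=\min\{\kappa(P_0)|V(Q)|,\ \kappa(Q)|V(P_0)|,\ \delta(P_0)+\delta(Q)\}=5n.
\]
For each $y\in V(Q)$, pair $(x_1,y)$ with $(x_3,y)$, and $(x_2,y)$ with $(x_4,y)$. Also pair up $n+1$ of the $3n$ vertices $(a_i,y)$. In a linkage, each of the first $2n$ paths must pass through a nonterminal vertex $(a_i,y)$, and there are only $2n-1$ of these. So $P$ is not $(5n+1)/2$-linked. This polytope is not cubical.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:dense}}\label{subsec:dense}

We first pass to a weakly expanding subgraph, in the spirit of Koml\'os and Szemer\'edi \cite{KoSz}. There we build $\Theta(\delta)$ connected sets whose neighbourhoods are large and evenly spread. We then build as many connected sets again, meeting these neighbourhoods by random sampling, a standard device for minors in expanders (see \cite{KrSu,KN}). We use the following separator theorem.

\begin{theorem}[\cite{AST}]\label{thm:AST}
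An $n$-vertex graph with no $K_t$ minor has a separation of order at most $t^{3/2}n^{1/2}$ in which each side has at most $2n/3$ vertices.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Fix $\lambda$, let $M$ be large, and suppose that every minor of $G$ has average degree less than $\lambda\delta$. Asymptotic notation refers to $M\to\infty$, with bounds that depend only on $\lambda$.

\textbf{The first step is to choose the subgraph.} Let $b(x):=\frac14\delta^{1/10}x^{9/10}$, and let $C$ be a smallest nonempty vertex set with $|N(C)|\le b(|C|)$. Such a set exists, since $V(G)$ satisfies the inequality. Put
\[
H:=G[N[C]],\quad x:=|C|,\quad n:=|V(H)|,\quad q:=n/\delta,\quad \varepsilon:=b(x)/x.
\]
As $n>\delta$, we have $x\ge\delta/2$. Hence $\varepsilon<1$ and $n\le2x$.

Define the \emph{weight} of a vertex $z$ of $H$ as $w(z):=|N(z)\cap C|$, and the weight of a set as the sum of the weights of its vertices. We apply the hypothesis to $U=N(z)\cap C$, noting that $N[U]\subseteq V(H)$, and we count the edges of $H$. This gives
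\begin{equation}\label{eq:w}
w(z)\le n/M\qquad\text{and}\qquad \delta x\le w(V(H))<\lambda\delta n.
\end{equation}
Thus $\delta n/2\le n^2/M$, that is, $q\ge M/2$. So $q\to\infty$, $\varepsilon=\Theta(q^{-1/10})$, and $|N(C)|=o(n)$. Set $\gamma:=10^{-4}\varepsilon$.

\begin{claim}\label{cl:sep}
A separation of $H$ whose sides both have at least $n/100$ vertices has order at least $\gamma n$.
\end{claim}

\begin{claimproof}
Let $(A,B)$ be the separation, and let $S:=A\cap B$, $C_1:=C\setminus B$ and $C_2:=C\setminus A$. Write $x_i:=|C_i|$; we may assume that $n/200\le x_1\le x_2$. Both $N(C_1)$ and $N(C_2)$ lie in $S\cup N(C)$, and their intersection lies in $S$. The minimality of $C$ and the inequality $x_1\le x/2$ give
\[
2|S|+\varepsilon x>b(x_1)+b(x_2)\ge\varepsilon(2^{1/10}x_1+x_2)\ge\varepsilon(x-|S|+x_1/15).
\]
Hence $3|S|>\varepsilon x_1/15\ge\varepsilon n/3000$.
\end{claimproof}

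Since $H$ has no $K_{\lambda\delta+1}$ minor, Theorem~\ref{thm:AST} and Claim~\ref{cl:sep} yield $\gamma n=O(\delta^{3/2}n^{1/2})$, that is, $q^{2/5}=O(\delta)$. Therefore
\begin{equation}\label{eq:r}
r:=\lceil q^{1/3}\rceil\le\delta.
\end{equation}

\textbf{The second step is to find large trees of small height.} Call a vertex $z$ \emph{heavy} if $w(z)>\delta q^{1/8}$. By \eqref{eq:w}, at most $\lambda nq^{-1/8}=o(\gamma n)$ vertices are heavy. Call a set $Z\subseteq V(H)$ \emph{small} if
\[
|Z|\le nq^{-1/8}\qquad\text{and}\qquad w(Z)\le\delta n/8.
\]

\begin{claim}\label{cl:seed}
If $Z$ is small and $Y\subseteq C$ has at least $n/2$ vertices, then some vertex $z$ of $H-Z$ satisfies $|N(z)\cap Y|\ge\delta/8+w(z)/(4\lambda)$.
\end{claim}

\begin{claimproof}
Summed over the vertices of $H-Z$, the left-hand side is at least $\delta|Y|-w(Z)\ge3\delta n/8$. By \eqref{eq:w}, the right-hand side sums to less than $\delta n/8+\delta n/4$.
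\end{claimproof}

\begin{claim}\label{cl:tree}
If $Z$ is small, then $H-Z$ contains a rooted tree $T$ with at least $0.97n$ vertices and height at most $q^{1/8}$, in which only the root may be heavy.
\end{claim}

\begin{claimproof}
Obtain $L$ from $H$ by deleting $Z$ and all heavy vertices, $o(\gamma n)$ vertices in total. Let $U\subseteq V(L)$ be a largest set, possibly empty, with $|U|\le0.98n$ and $|N_L(U)|\le\gamma|U|/2$. Then $|N_H(U)|<\gamma n$, and at least $n/100$ vertices of $H$ lie outside $N_H[U]$. By Claim~\ref{cl:sep}, we have $|U|<n/100$. The maximality of $U$ now implies that
\begin{equation}\label{eq:grow}
|N_{L-U}(R)|>\gamma|R|/2\quad\text{for all $R\subseteq V(L-U)$ with $1\le|R|\le0.97n$.}
\end{equation}

Claim~\ref{cl:seed} with $Y=C\cap V(L-U)$ gives a vertex $u\notin Z$ with at least $\delta/8$ neighbours in $L-U$. Start from these neighbours and repeatedly add all adjacent vertices of $L-U$. By \eqref{eq:grow}, we reach more than $0.97n$ vertices within $O(\gamma^{-1}\log q)=o(q^{1/8})$ rounds. Let $T$ be a breadth-first search tree, rooted at $u$, on $u$ and the vertices reached.
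\end{claimproof}

\textbf{The third step is to build connected sets with large neighbourhoods.} Let
\[
s:=\lceil n/(4r)\rceil,\qquad h:=\lceil4\lambda\delta/r\rceil,\qquad m:=hr.
\]
By \eqref{eq:r}, we have $4\lambda\delta\le m\le5\lambda\delta$ and $n/4\le rs\le n/3$. We shall construct, one after another, disjoint connected sets $D_1,\dots,D_{2m}$ in $H$ such that
\begin{equation}\label{eq:budget}
|D_i|\le q^{5/6}\qquad\text{and}\qquad w(D_i)\le n/(80\lambda).
\end{equation}
At every stage, the union $Z$ of the sets already built has at most $10\lambda nq^{-1/6}$ vertices and weight at most $\delta n/8$. So $Z$ is small, and Claim~\ref{cl:tree} provides a tree $T$ in $H-Z$ from which to build the next set.

Split the indices $1,\dots,m$ into $h$ batches of size $r$. Along with each $D_i$ for $i\le m$, we construct a set $W_i$ of $s$ vertices, each having a neighbour in $D_i$. The sets $W_i$ of one batch will be pairwise disjoint, so that \emph{each vertex lies in at most $h$ of the sets $W_i$}. The sets $W_i$ are allowed to meet the sets $D_j$.

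Begin with $D_i$ equal to the root of $T$, and with $W_i$ empty. While $|W_i|<s$, do the following. Let $Y$ consist of the vertices of $V(T)\cap C$ not yet placed in any set $W_j$ of the current batch, including $W_i$. Then $|Y|\ge0.97n-o(n)-n/3\ge n/2$, so Claim~\ref{cl:seed} gives a vertex $z\notin Z$, which we call a \emph{seed}. Add to $D_i$ the seed $z$ and a path in $T$ from the root to a vertex of $N(z)\cap Y$. Add to $W_i$ the vertices of $N(z)\cap Y$, stopping if $|W_i|$ reaches $s$.

Each seed $z$ but the last contributes at least $\delta/8+w(z)/(4\lambda)$ new vertices to $W_i$. These seeds therefore number at most $8s/\delta=O(q^{2/3})$, and their total weight is at most $4\lambda s=o(n)$. Consequently,
\[
|D_i|=O(q^{2/3+1/8})=O(q^{19/24}).
\]
The root and the last seed have total weight at most $2n/M$, by \eqref{eq:w}. The remaining vertices of $D_i$ are not heavy, so their total weight is $O(\delta q^{22/24})=o(n)$. This verifies \eqref{eq:budget} for $i\le m$.

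\textbf{The last step is to build $D_j$ for $m<j\le2m$.} Let $T$ be the tree for the current stage. Since $ms\ge hn/4$, we have
\[
\sum_{i=1}^m|W_i\setminus V(T)|\le0.03\,hn\le0.12\,ms.
\]
Hence at least $m/2$ of the sets $W_i$ have at least $s/2\ge n/(8r)$ vertices in $T$. Choose $8r$ vertices of $T$ independently and uniformly at random. They miss a given one of these sets with probability at most $(1-1/(8r))^{8r}<1/2$. So some choice meets at least $m/4$ of the sets $W_i$.

Let $D_j$ be the union of the paths in $T$ from the root to the vertices so chosen. Then $|D_j|=O(q^{11/24})$ and $w(D_j)\le n/M+O(\delta q^{14/24})$, so \eqref{eq:budget} holds. Moreover, $D_j$ is adjacent to at least $m/4$ of the sets $D_1,\dots,D_m$.

The sets $D_1,\dots,D_{2m}$ are thus the branch sets of a minor with $2m$ vertices and at least $m^2/4$ edges. Its average degree is at least $m/4\ge\lambda\delta$, a contradiction.
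\end{proof}

\section{Strong linkedness of cubical polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that a graph has at least $p$ vertices and that all its sets of $p$ vertices are fully linked. Let $k:=\floor{(p-1)/2}$. Given $k$ disjoint pairs and a further vertex $v$, extend these $2k+1$ vertices to a set of $p$ terminals. As this set is fully linked, the pairs have a linkage that avoids $v$. So the graph is strongly $k$-linked. By Corollary~\ref{cor:full}, we may take $p=\kappa$, $p=\kappa+1$ and $p=\delta+1$ in the three respective assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} N. Alon, P. Seymour and R. Thomas, \emph{A separator theorem for nonplanar graphs}, J. Amer. Math. Soc. 3 (1990), 801--808.

\bibitem{Bal} M. L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. 11 (1961), 431--434.

\bibitem{BT} B. Bollob\'as and A. Thomason, \emph{Highly linked graphs}, Combinatorica 16 (1996), 313--320.

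\bibitem{BPUconn} H. T. Bui, G. Pineda-Villavicencio and J. Ugon, \emph{Connectivity of cubical polytopes}, arXiv:1801.06747.

\bibitem{BPUq} H. T. Bui, G. Pineda-Villavicencio and J. Ugon, \emph{The linkedness of cubical polytopes}, arXiv:1802.09230.

\bibitem{BPUcube} H. T. Bui, G. Pineda-Villavicencio and J. Ugon, \emph{The linkedness of cubical polytopes: the cube}, arXiv:2009.07072.

\bibitem{BPU} H. T. Bui, G. Pineda-Villavicencio and J. Ugon, \emph{The linkedness of cubical polytopes: beyond the cube}, arXiv:2009.07071.

\bibitem{CEK} D. Christofides, D. Ellis and P. Keevash, \emph{An approximate isoperimetric inequality for $r$-sets}, Electron. J. Combin. 20 (2013); arXiv:1203.3699.

\bibitem{Die} R. Diestel, \emph{Graph Theory}, 3rd ed., Springer, 2005.

\bibitem{Gal} S. Gallivan, \emph{Disjoint edge paths between given vertices of a convex polytope}, J. Combin. Theory Ser. A 39 (1985), 112--115.

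\bibitem{JZ} M. Joswig and G. M. Ziegler, \emph{Neighborly cubical polytopes}, Discrete Comput. Geom. 24 (2000), 325--344.

\bibitem{KoSz} J. Koml\'os and E. Szemer\'edi, \emph{Topological cliques in graphs II}, Combin. Probab. Comput. 5 (1996), 79--90.

\bibitem{Kot} A. Kotlov, \emph{Minors and strong products}, European J. Combin. 22 (2001), 511--512.

\bibitem{KN} M. Krivelevich and R. Nenadov, \emph{Minors in small-set expanders}, arXiv:2503.06826.

\bibitem{KrSu} M. Krivelevich and B. Sudakov, \emph{Minors in expanding graphs}, Geom. Funct. Anal. 19 (2009), 294--331.

\bibitem{KO} D. K\"uhn and D. Osthus, \emph{Complete minors in $K_{s,s}$-free graphs}, Combinatorica 25 (2004), 49--64.

\bibitem{LM} D. G. Larman and P. Mani, \emph{On the existence of certain configurations within graphs and the $1$-skeletons of polytopes}, Proc. London Math. Soc. (3) 20 (1970), 144--160.

\bibitem{RS} N. Robertson and P. D. Seymour, \emph{Graph minors. XIII. The disjoint paths problem}, J. Combin. Theory Ser. B 63 (1995), 65--110.

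\bibitem{Spa} S. \v Spacapan, \emph{Connectivity of Cartesian products of graphs}, Appl. Math. Lett. 21 (2008), 682--685.

\bibitem{TW} R. Thomas and P. Wollan, \emph{An improved linear edge bound for graph linkages}, European J. Combin. 26 (2005), 309--324.

\bibitem{WW} A. Werner and R. F. Wotzlaw, \emph{On linkages in polytope graphs}, Adv. Geom. 11 (2011), 411--427.

\bibitem{Zie} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
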